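\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\mah}{\mathrm m}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{Mixing times of affine walks with random multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a power of $\log\log p$, the mixing time of the random walk $x\mapsto ax+b$ on $\F_p$, where $b$ has a fixed finitely supported law on the integers and $a$ is drawn at each step from an arbitrary list of $k$ non-zero residues. The only assumption on the list is that the group it generates is not very small. The mixing time is the first time at which the sums allowed by the drift and the diffusion of the multipliers cover the field. The same holds for the coin-toss walk. In particular, both walks mix in at most $(\log p)^{2+o(1)}$ steps, and every exponent between $1$ and $2$ occurs. The proof combines a multiscale entropy argument with an arithmetic B\'ezout inequality, the reverse Minkowski theorem and lower bounds for heights.
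\end{abstract}

\maketitle

\section{Introduction}

Chung, Diaconis and Graham~\cite{CDG} discovered that the walk $x\mapsto 2x+b$ modulo $p$, with $b$ uniform on $\{0,\pm1\}$, mixes in $O(\log p\log\log p)$ steps. Eberhard and Varj\'u~\cite{EV} found its asymptotic mixing time for almost all $p$. Hildebrand allowed the multiplier to be random, with a fixed law on the integers~\cite{H93}, and showed that order $(\log p)^2$ steps are needed when it is $2$ or $1/2$ with equal probability~\cite{H22}. In all of these results the multipliers are rational numbers that do not depend on $p$. For a single arbitrary residue of large order, an estimate of Konyagin~\cite{Kon} gives the upper bound $(\log p)^{2+o(1)}$; see~\cite[Theorem~5]{BV}, and~\cite{BBK} for a recent extension. Breuillard and Varj\'u~\cite{BV} obtained $O(\log p\log\log p)$ for most residues, and cutoff for most primes and residues under the generalized Riemann hypothesis.

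Ayyer and Steinberg~\cite{AS} considered two such walks on a finite module, with an arbitrary law for the multiplier. They computed the spectrum when the law of $b$ is invariant under all units, and left the mixing time open. On $\F_p$ their hypothesis makes $b$ uniform away from $0$. We treat the opposite case, in which $b$ stays in a bounded set and fast mixing must come from the multipliers. The multipliers are random, and their values may depend on $p$ in any way.

Fix an integer $k\geq1$, a number $0<\alpha<1$, and a finitely supported probability $P$ on $\Z$ that is not a point mass. Let $p$ be a prime and let $Q$ be uniform on a list $a_1,\ldots,a_k\in\F_p^\times$. Repetitions are allowed, so every law on $\F_p^\times$ with rational weights arises for some $k$. The two walks of~\cite{AS} are as follows.

\subsection*{Coin-toss walk}
With probability $\alpha$, add to the current state an increment with law $P$. Otherwise multiply it by an element with law $Q$.

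\subsection*{Affine walk}
Replace the current state $x$ by $ax+b$, where $a$ and $b$ are independent with laws $Q$ and $P$.

\bigskip
The uniform distribution is stationary for both. The \emph{mixing time} $\tmix$ is the first time at which the walk is within $1/4$ of it in total variation, from every starting point.

Put $a_*=a_1\cdots a_k$. Let $\Sigma_n\subseteq\F_p$ be the set of sums of at most $n$ terms of the form
\[
\pm\, a_*^{u_*}a_1^{u_1}\cdots a_k^{u_k},\qquad |u_*|\leq n,\quad |u_1|,\ldots,|u_k|\leq\sqrt n,
\]
and let $\tau$ be the least $n$ with $\Sigma_n=\F_p$. Thus $\tau$ is a kind of diameter, depending only on the list. It bounds the mixing time from below for a simple reason.

\begin{Prop}\label{p:lower}
For both walks, $\tau\leq C_0\tmix$, where $C_0$ depends only on $k$ and $P$.
\end{Prop}
\begin{proof}
Start at $0$ and run for $t=\tmix$ steps. Think of the steps as extending indefinitely into the past, and let $Y_i$ be the product of the last $i$ multipliers. Then $(Y_i)$ is the multiplicative random walk driven by $Q$. An increment $b$ that is followed by exactly $i$ multiplications contributes $Y_ib$ to the final state.

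By Kolmogorov's inequality, with probability at least $7/8$ each $a_j$ occurs $\lfloor i/k\rfloor+O(\sqrt t)$ times in $Y_i$, for all $i\leq t$. The final state then lies in $\Sigma_n$ for a fixed $n=O(t)$. Hence $|\Sigma_n|\geq5p/8$, and $\Sigma_{2n}\supseteq\Sigma_n+\Sigma_n=\F_p$.
\end{proof}

Call a subgroup of $\F_p^\times$ of order $w$ \emph{large} if $\varphi(w)>\log_2p$, where $\varphi$ is Euler's function. Our main result is that Proposition~\ref{p:lower} is essentially sharp whenever the multipliers generate a large group.

\begin{Thm}\label{t:main}
There is a constant $C$, depending only on $k$, such that the following holds for all primes $p\geq p_0(k,P,\alpha)$. If $a_1,\ldots,a_k$ generate a large subgroup of $\F_p^\times$, then both the coin-toss walk and the affine walk satisfy
\[
\tau/C_0\leq\tmix\leq\tau\,(\log\log p)^C.
\]
\end{Thm}

Some hypothesis on the group is needed: for the list $(1)$, the quantity $\tau$ has order $p$ and $\tmix$ has order $p^2$. The proof also gives the following explicit bounds.

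\begin{Cor}\label{c:main}
Let $p\geq p_0(k,P,\alpha)$. For both walks:
\begin{enumerate}
\item if $a_1,\ldots,a_k$ generate a large group, then $\tmix\leq(\log p)^2(\log\log p)^C$;
\item if $a_*$ generates a large group, then $\tmix\leq\log p\,(\log\log p)^C$;
\item the list $(a,a^{-1},b,b^{-1})$ has $\tmix\leq\log p\,(\log\log p)^C$ for all but $p^{3/2+o(1)}$ pairs $(a,b)$.
\end{enumerate}
\end{Cor}

Counting trajectories shows that order $\log p$ steps are always needed. Item (2) bears out the expectation in~\cite{AS} that irreversibility speeds up mixing, while (3) shows that symmetric multipliers can do equally well. In general, the speed of a symmetric list depends on its arithmetic.

\begin{example}
Take the list $(2,1/2,N,1/N)$, where $N\geq3$ is an odd integer with $\log N\leq\sqrt{\log p}$. The integers $2^iN^j<p$ show that the group is large. Writing residues in base $N$, and the digits in base $2$, gives $\tau=O((\log p/\log N)^2)$. Clearing denominators gives $|\Sigma_n|\leq2n(2N)^{4\sqrt n}+1$, so this is the order of $\tau$. Therefore
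\[
\tmix=\left(\frac{\log p}{\log N}\right)^2(\log\log p)^{O(1)},
\]
and every power of $\log p$ between $1$ and $2$ occurs.
\end{example}

The difficulty in Theorem~\ref{t:main} is that $\Sigma_n$ may draw on about $n^{(k+1)/2}$ monomials, whereas a trajectory of length $n$ meets only $n$ of them, in clusters. The proof has three steps.
\begin{itemize}
\item By following the prime ideals cut out by short polynomial relations, we shrink the box of all these monomials to a box of about $\log p$ monomials that still has many distinct sums.
\item We show that a slightly larger box has equidistributed sums. Otherwise the multipliers would lift to algebraic numbers of impossibly small height.
\item An entropy argument shows that a random trajectory does nearly as well as any such box. This step is valid on every finite module.
\end{itemize}
The use of lower bounds for heights in this subject goes back to Konyagin~\cite{Kon}; see also~\cite{BVL}. We do not optimize $C$, and we do not address cutoff.

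The paper is organized as follows. Section~\ref{s:prelim} collects what we need about entropy, lattices and heights. Section~\ref{s:ideal} studies the ideal of relations among the multipliers and contains the first two steps. Section~\ref{s:mix} contains the third step and the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:main}.

\section{Preliminaries on entropy, lattices and heights}\label{s:prelim}

Throughout, we put
\[
D=\log p,\qquad\lambda=\log\log p.
\]
The letters $C,c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $k$ or on the number $d$ of variables. The prime $p$ is large in terms of all constants, including $P$ and $\alpha$.

\subsection{Entropy}
Let $V$ be a finite module over a finite commutative ring, and let $P$ be a probability on $V$. Put $\theta=1$ for the affine walk and $\theta=\alpha$ for the coin-toss walk. A \emph{list} is a finite family $S$ of units, with repetitions allowed. Take independent variables $b_s$ with law $P$ and Bernoulli variables $\varepsilon_s$ with mean $\theta$, one of each for every entry of $S$. Let $H(S)$ be the conditional Shannon entropy of $\sum_{s\in S}\varepsilon_ssb_s$ given the $\varepsilon_s$. Then $H(S)\leq\log|V|$, and $H(gS)=H(S)$ for every unit $g$.

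Write $H(S\mid T)=H(S\sqcup T)-H(T)$. Independent $V$-valued variables satisfy $0\leq H(X+Y+Z)-H(Y+Z)\leq H(X+Y)-H(Y)$, by Kaimanovich and Vershik~\cite{KV}. It follows that
\begin{equation}\label{e:sub}
\begin{gathered}
0\leq H(S\mid T\sqcup T')\leq H(S\mid T),\\
H(S\sqcup S'\mid T)\leq H(S\mid T)+H(S'\mid T).
\end{gathered}
\end{equation}

\subsection{Lattices}
Our reference is~\cite{RS}. The determinant of a lattice is its covolume in its span. Sublattices $M,M'$ of a common lattice satisfy
\begin{equation}\label{e:uncross}
\det(M\cap M')\det(M+M')\leq\det M\det M'.
\end{equation}
Put $\vartheta(\ell)=\sum_{j\in\Z}e^{-\pi\ell^2j^2}$. If $M$ has a basis with Gram--Schmidt lengths $\ell_i$, then for every vector $v$,
\begin{equation}\label{e:GS}
\sum_{u\in M+v}e^{-\pi|u|^2}\leq\prod_i\vartheta(\ell_i).
\end{equation}
We also use the reverse Minkowski theorem of Regev and Stephens-Davidowitz.

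\begin{Thm}[{\cite[Theorem~1.2]{RS}}]\label{t:RM}
If every sublattice of a lattice $L\subset\mathbb R^N$ has determinant at least $1$, then $\sum_{u\in L}e^{-\pi\eta^2|u|^2}\leq3/2$, where $\eta=10(\log N+2)$.
\end{Thm}

For a non-empty list $S$ in $\F_p^\times$, let $\Lambda_S$ be the kernel of the map $\Z^S\to\F_p$, $f\mapsto\sum_sf_ss$. It has determinant $p$. Consider the sublattices $M\subseteq\Lambda_S$ that minimize
\[
\operatorname{wt}(M)=2^{-\operatorname{rank}M}\det M.
\]
By~\eqref{e:uncross}, a sum of minimizers is a minimizer, so there is a largest one, $M_S$. It is a term of the canonical filtration of $\Lambda_S$, cf.~\cite{Gr}. We call $S$ \emph{smooth} if $M_S=\Lambda_S$.

\begin{Prop}\label{p:HN}
Let $S$ be a list of length $N$ in $\F_p^\times$.
\begin{enumerate}
\item If $g\in\F_p^\times$ and $gS$ is identified with a sublist of $T$, then the inclusion $\Z^S\to\Z^T$ takes $M_S$ into $M_T$.
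\item The lattice $M_S$ has a basis of vectors of $\ell^1$-norm at most $2N^2$.
\item If $S$ is not smooth, then $\Z^S/M_S$ is torsion-free of rank less than $\log_2p$, and the vectors of $\ell^1$-norm at most $e^{\lambda^2}$ lie in at most $e^{CD\lambda^2}$ cosets of $M_S$.
\item A list with a smooth sublist is smooth.
\end{enumerate}
\end{Prop}
\begin{proof}
For (1), we have $\operatorname{wt}(M_S\cap M_T)\geq\operatorname{wt}(M_S)$. So $M_S+M_T$ is a minimizer for $T$ by~\eqref{e:uncross}.

For (2), minimality shows that every projection of $M_S$ orthogonal to a sublattice has determinant at most $2^j$, where $j$ is its rank. If $j>0$, it contains a non-zero vector of length at most $2\sqrt N$ by Minkowski's theorem. Choosing shortest vectors in successive projections gives a basis with Gram--Schmidt lengths at most $2\sqrt N$. After size reduction its vectors have length at most $2N$.

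For (3), let $r=N-\operatorname{rank}M_S$. Since $\Lambda_S$ is not a minimizer, $2^r\det M_S<p$. The lattice $M_S$ is primitive in $\Lambda_S$, so it has index $1$ or $p$ in its saturation in $\Z^S$. The saturation has determinant at least $1$, so the index is $1$. The projection of $\Z^S$ orthogonal to $M_S$ therefore has rank $r$ and determinant greater than $1/p$. It is generated by vectors of length at most $1$, so its covering radius is at most $r$. Comparing volumes, it has at most $p(2R+2r)^r$ points of length at most $R$. Take $R=e^{\lambda^2}$.

For (4), if $S\subseteq T$ is smooth, then $M_T$ contains $p$ times a coordinate vector by (1). It does not contain the vector itself, so $T$ is smooth by (3).
\end{proof}

\begin{Prop}\label{p:smooth}
Let $S$ be a smooth list of length at most $D^2$, and let $S'$ consist of $\lceil\lambda^3\rceil$ copies of $S$. Then $H(S')\geq D-2^{-7}$.
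\end{Prop}
\begin{proof}
If $L$ is a primitive sublattice of the dual lattice $\Lambda_S^*$, then $\Lambda_S\cap L^\perp$ has determinant $p\det L$. Since $\Lambda_S$ is a minimizer, $\det L\geq2^{-\operatorname{rank}L}$. Thus Theorem~\ref{t:RM} applies to $2\Lambda_S^*$. Now $\Lambda_S^*=\Z^S+\Z(s/p)_{s\in S}$. Writing $E(\xi)=\sum_{s\in S}\|\xi s/p\|^2$, where $\|\cdot\|$ is the distance to $\Z$, we obtain
\[
\sum_{\xi\neq0}e^{-C\lambda^2E(\xi)}\leq1/2.
\]
If $v$ is the difference of two distinct atoms of $P$, then $1-|\widehat P(\xi)|^2\geq c_P\|\xi v/p\|^2$. Relative entropy is at most the $\chi^2$-distance, and so Parseval's identity gives
\[
D-H(S')\leq\sum_{\xi\neq0}\prod_{s\in S'}\bigl(1-\theta+\theta|\widehat P(\xi s)|^2\bigr)\leq\sum_{\xi\neq0}e^{-c_P\theta\lambda^3E(\xi v)}\leq2^{-7}.\qedhere
\]
\end{proof}

\subsection{Heights}
Let $h$ be the absolute logarithmic Weil height. Let $\mah(g)$ be the logarithmic Mahler measure of a polynomial $g$, that is, the mean of $\log|g|$ on the unit torus. It is additive on products. Moreover, $e^{\mah(g)}$ is at most the $\ell^2$-norm of the coefficients and at least the modulus of the lexicographically leading coefficient.

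\begin{Thm}[Dobrowolski~\cite{Dob} for $d=1$, Amoroso and David~\cite{AD}]\label{t:Dob}
Let $g$ be a prime element of $\Z[t_1,\ldots,t_d]$ of degree at most $r$, where $r\geq1$. If $\mah(g)>0$, then $\mah(g)\geq c(\log3r)^{-3}$.
\end{Thm}

The next theorem is stated in~\cite{Del} in terms of the least degree of a hypersurface over $\Q^{\mathrm{ab}}$ through the point. That degree is at most $jN^{1/j}$ by linear algebra.

\begin{Thm}[Delsinne~\cite{Del}]\label{t:Del}
Let $\beta_1,\ldots,\beta_j$ be multiplicatively independent algebraic numbers that generate an extension of $\Q^{\mathrm{ab}}$ of degree at most $N$. Then $\max_ih(\beta_i)\geq cN^{-1/j}(\log3N)^{-C}$, where $c,C$ depend only on $j$.
\end{Thm}

\begin{Cor}\label{c:count}
Let $\Gamma$ be a multiplicative group generated by $d$ elements of a number field of degree $r$, and let $0<\varepsilon\leq1$. Either all elements of $\Gamma$ of height at most $\varepsilon$ are roots of unity, or there are at most $C\varepsilon r(\log3r)^C$ of them.
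\end{Cor}
\begin{proof}
Let $w$ be the order of the torsion subgroup. Modulo torsion, $\Gamma$ is a lattice on which $h$ is a norm. Let $h_1\leq\cdots\leq h_j$ be those successive minima that are at most $\varepsilon$, and assume $j\geq1$. The number of elements in question is at most $Cw\prod_i(\varepsilon/h_i)$.

Choose independent elements of heights $h_i$, and let $\beta_i$ be an $n_i$-th root of the $i$-th one, where $n_i=\lceil h_i/h_1\rceil$. Then $h(\beta_i)\leq h_1$, and Theorem~\ref{t:Del} applies with $N=rn_1\cdots n_j/\varphi(w)$. Since $h_1\geq cr^{-2}$ by Theorem~\ref{t:Dob}, we have $\log3N\leq C\log3r$. Therefore
\[
h_1\cdots h_j\geq2^{-j}h_1^jn_1\cdots n_j\geq c\,\varphi(w)r^{-1}(\log3r)^{-C}.
\]
The result follows because $w/\varphi(w)\leq C\log3r$.
\end{proof}

\section{The ideal of relations}\label{s:ideal}

Fix $s_1,\ldots,s_d\in\F_p^\times$, represented by integers. Put $\OO=\Z[t_1,\ldots,t_d]$ and
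\[
\mm=(p,t_1-s_1,\ldots,t_d-s_d).
\]
In this section a \emph{prime} is a prime ideal $\qq\subseteq\mm$ of $\OO$. We write $\kappa(\qq)$ for the fraction field of $\OO/\qq$, and $\dim\qq$ for the Krull dimension of $\OO/\qq$. The latter is the transcendence degree of $\kappa(\qq)$ over its prime field, plus one in characteristic zero.

A \emph{shape} is a tuple $x=(x_0;x_1,\ldots,x_d)$, where $x_0\geq3$ is real and the \emph{sides} $x_1,\ldots,x_d$ are positive integers. It is \emph{standard} if $x_0=\lambda^2$ and its sides are at most $D^4$. We put $|x|=x_1\cdots x_d$ and $x^I=\prod_{i\in I}x_i$. A polynomial $f\in\OO$ \emph{has shape} $x$ if $\deg_{t_i}f\leq x_i$ for $i\geq1$ and the $\ell^1$-norm of its coefficients is at most $e^{x_0}$.

For a prime $\pp$, let $\pp(x)$ be the set of its elements of shape $x$. Let $\sigma(\pp,x)$ be the logarithm of the number of residues modulo $\pp$ of polynomials of shape $x$. We say that $x$ \emph{isolates} $\mm$ if $\mm$ is minimal over $\mm(x)$.

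The \emph{box} $B(x)$ is the list of all $s_1^{u_1}\cdots s_d^{u_d}$ with $0\leq u_i\leq x_i$. We identify $\Z^{B(x)}$ with the polynomials satisfying these degree bounds. The goal of the section is the following.

\begin{Thm}\label{t:box}
Suppose that $s_1,\ldots,s_d$ generate a large group and that the standard shape $y$ isolates $\mm$. Then there is a smooth box $B(x)$ with $|x|\leq D\lambda^C$ and $x_i\leq\lambda^Cy_i$ for $1\leq i\leq d$.
\end{Thm}

\subsection{Degrees of primes}
Let $I\subseteq\{0,\ldots,d\}$. Let $\OO_I$ be the ring of integer polynomials in the $t_i$ with $i\in I\setminus\{0\}$, and put $\qq_I=\qq\cap\OO_I$. When $|I|=\dim\qq$, we define a number $c_I(\qq)\geq0$ as follows. It is $0$ unless $\kappa(\qq)$ has finite degree $\delta$ over $\kappa(\qq_I)$. If the degree is finite and $0\in I$, then $\qq_I=0$ by dimension, and we put $c_I(\qq)=\delta$. If the degree is finite and $0\notin I$, then $\qq_I=(g)$ for a prime element $g$, and we put $c_I(\qq)=\delta\,\mah(g)$. Here $g=p$ is allowed, with $\mah(p)=D$. Define
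\[
G(\qq,x)=\sum_{|I|=\dim\qq}c_I(\qq)x^I.
\]
Thus $G(0,x)=x_0|x|$ and $G(\mm,x)=D$. If $\kappa(\qq)$ is a number field of degree $r$, in which $t_i$ has image $\gamma_i$, then
\begin{equation}\label{e:field}
G(\qq,x)=r\Bigl(x_0+\sum_{i\geq1}x_ih(\gamma_i)\Bigr).
\end{equation}
For every other prime $\qq\neq\mm$, a transcendence basis chosen among the $t_i$ is non-empty, whence
\begin{equation}\label{e:trans}
G(\qq,x)\geq\min_{i\geq1}x_i,\qquad\text{and}\qquad G(\qq,x)\geq D\min_{i\geq1}x_i\ \text{ if }p\in\qq.
\end{equation}

The $c_I$ are mixed degrees and mixed canonical heights, and the next result is a form of the arithmetic B\'ezout inequality, cf.~\cite{DKS}. Since we need it in both characteristics, we include a proof. The product formula used in it is that of~\cite{Mor}.

\begin{Prop}\label{p:bezout}
Let $f\notin\qq$ have shape $x$. Then
\begin{equation}\label{e:bezout}
\sum_\rr\ord_\rr(f)\,G(\rr,x)\leq(d+1)\,G(\qq,x),
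\end{equation}
where $\rr$ runs over the primes minimal over $\qq+(f)$ and $\ord_\rr(f)$ is the length of $\OO_\rr/(\qq,f)$. Consequently, $G(\rr,x)\leq C\,G(\qq,x)$ whenever $\rr$ is minimal over the union of $\qq$ and a set of polynomials of shape $x$.
\end{Prop}
\begin{proof}
The last statement follows by applying~\eqref{e:bezout} at most $d+1$ times. For~\eqref{e:bezout}, it is enough to prove that
\begin{equation}\label{e:coeff}
\sum_\rr\ord_\rr(f)\,c_I(\rr)\leq\sum_{i\notin I}x_i\,c_{I\cup\{i\}}(\qq)
\end{equation}
when $|I|=\dim\qq-1$. We may assume that the left side is non-zero.

Suppose first that $0\in I$ or $\qq_I\neq0$. Then $\rr_I=\qq_I$ for every $\rr$ that contributes, and $\kappa(\qq)$ is a function field in one variable over $F=\kappa(\qq_I)$. The sum $\sum_\rr\ord_\rr(f)[\kappa(\rr):F]$ over these $\rr$ is at most the degree of the divisor of zeros of $f$. This equals the degree of its divisor of poles, which is at most $\sum_ix_i[\kappa(\qq):F(t_i)]$, summed over the $t_i$ that are transcendental over $F$. This is~\eqref{e:coeff}, after multiplication by $\mah(g)$ if $\qq_I=(g)$.

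Now suppose that $0\notin I$ and $\qq_I=0$. Then $\kappa(\qq)$ has finite degree $\delta=c_{I\cup\{0\}}(\qq)$ over the fraction field $F$ of $\OO_I$. Give $F$ the absolute values $|u|_g=e^{-\mah(g)\ord_g(u)}$, one for each prime element $g$ up to sign. Give it also the absolute values obtained by evaluation at almost every point of the unit torus, weighted by Haar measure. The product formula holds because $\mah$ is additive. For $u\in\kappa(\qq)$, let $\operatorname{ht}(u)$ be the total of $\log^+|u|$ over these absolute values and over the $\delta$ embeddings above each.

The product formula gives $\operatorname{ht}(f)=\operatorname{ht}(1/f)$. The non-archimedean part of $\operatorname{ht}(1/f)$ is at least the left side of~\eqref{e:coeff}. On the other hand, $\operatorname{ht}(f)\leq\delta x_0+\sum_{i\geq1}x_i\operatorname{ht}(t_i)$. For $i\in I$ we have $\operatorname{ht}(t_i)=0$. For $i\notin I$, Gauss's lemma and Jensen's formula, applied to the minimal polynomial of $t_i$ over $\OO_I$, give $\operatorname{ht}(t_i)=c_{I\cup\{i\}}(\qq)$. This proves~\eqref{e:coeff}.
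\end{proof}

Isolation can be detected by counting. The argument is the quotient set argument from sum-product theory, cf.~\cite{GK}.

\begin{Prop}\label{p:isolate}
If $\sigma(\mm,x)\geq D/K$ for a positive integer $K$, then the shape $3K^2x$ isolates $\mm$. Hence $G(\qq,x)\geq cK^{-2d-2}D$ for every prime $\qq$.
\end{Prop}
\begin{proof}
Let $S(x)\subseteq\F_p$ be the set of residues of polynomials of shape $x$. Let $\Omega(x)$ be the set of ratios $u/v$ with $u,v\in S(x)-S(x)$ and $v\neq0$. If $\Omega(x)\neq\F_p$, there is such a ratio with $u/v+1\notin\Omega(x)$. The elements $vs+(u+v)s'$ with $s,s'\in S(x)$ are then distinct, so $|S(3x)|\geq|S(x)|^2$. It follows that $\Omega(3^jx)=\F_p$ for some $j$ with $2^j\leq K$. Thus $\Omega(K^2x)=\F_p$.

Represent each $n\in\F_p$ as $u_n/v_n$, where $u_n,v_n$ are differences of polynomials of shape $K^2x$, with $v_n\notin\mm$ and $u_0=0$. The polynomials $u_{n+1}v_n-(u_n+v_n)v_{n+1}$ and $t_iv_{s_i}-u_{s_i}$ belong to $\mm(3K^2x)$. If a prime $\qq$ contains them all, then $p=0$ and $t_i=s_i$ in $\kappa(\qq)$, so $\qq=\mm$. Finally, Proposition~\ref{p:bezout} gives $D\leq C\,G(\qq,3K^2x)$ for every prime $\qq$.
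\end{proof}

\subsection{Shrinking a box}
The next proposition is the first of our three steps. It finds a sub-box that accounts for all of $G$, and in which each monomial contributes almost a constant to $\sigma$.

\begin{Prop}\label{p:shrink}
Let $y$ be a standard shape, let $\pp$ be a prime, and let $\qq\subseteq\pp$ be minimal over $\pp(y)$. Then there is a standard shape $z\leq y$ with
\[
G(\qq,y)\leq C\lambda^2|z|\qquad\text{and}\qquad|z|\leq C\lambda^3\sigma(\pp,z).
\]
In particular, $G(\qq,y)\leq C\lambda^5\sigma(\pp,y)$.
\end{Prop}
\begin{proof}
We maintain a shape $z$, a prime $\rr\subseteq\qq$ minimal over $\pp(z)$, and a set $J$. Initially $z=y$, $\rr=\qq$, and $J$ indexes a largest term of $G(\qq,y)$.

Suppose that $z_i>1$ for some $i\geq1$ outside $J$. Lower $z_i$ by one to get $z'$, and choose $\rr'\subseteq\rr$ minimal over $\pp(z')$. If $\rr'=\rr$, we keep $J$, and the term $c_J(\rr)z^J$ does not change. Otherwise Proposition~\ref{p:bezout} gives
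\[
G(\rr,z)\leq C\,G(\rr',z)\leq2C\,G(\rr',z'),
\]
and we replace $J$ by the index of a largest term of $G(\rr',z')$. This second case occurs at most $d+1$ times, since the dimension increases. When the process stops, $z_i=1$ for all $i\geq1$ outside $J$, and
\[
0<G(\qq,y)\leq C\,c_J(\rr)z^J\leq C\,G(\rr,z)\leq C\,G(0,z)=C\lambda^2|z|.
\]

It remains to bound $\sigma(\pp,z)$ from below. Let $L\cong\Z^N$ be the lattice of polynomials in $\OO_J$ with $\deg_{t_i}\leq z_i$, so that $N\geq|z|$. Since $c_J(\rr)>0$, either $L\cap\rr=0$, or $L\cap\rr$ has a basis of monomial multiples of a prime element $g\in L$ with $\mah(g)>0$. In the second case, Theorem~\ref{t:Dob} gives $\mah(g)\geq\mu$, where $\mu=c\lambda^{-3}$. Order the basis lexicographically. Each Gram--Schmidt vector is $g$ times a real polynomial with leading coefficient $1$, so it has length at least $e^\mu$.

Give $f\in L$ the probability $e^{-\pi|f|^2}/\vartheta(1)^N$. In both cases, \eqref{e:GS} shows that every coset of $L\cap\rr$ has probability at most
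\[
\bigl(\vartheta(e^\mu)/\vartheta(1)\bigr)^N\leq e^{-cN/\lambda^3}.
\]
Each coefficient of $f$ has mean modulus less than $1/2$, so $\|f\|_1\leq N$ with probability at least $1/2$. Two such polynomials that agree modulo $\pp$ differ by an element of $\pp(z)\subseteq\rr$. Hence $\sigma(\pp,z)\geq cN/\lambda^3-\log2$. Since also $\sigma(\pp,z)\geq\log2$, this completes the proof.
\end{proof}

As a first application, we obtain an isolating shape for every large group.

\begin{Cor}\label{c:cube}
If $s_1,\ldots,s_d$ generate a large group, then the standard shape $y$ with all sides equal to $\lceil D\lambda^9\rceil$ isolates $\mm$.
\end{Cor}
\begin{proof}
Suppose that $\qq\neq\mm$ is minimal over $\mm(y)$. Then $G(\qq,y)\leq CD\lambda^5$. By~\eqref{e:trans} and~\eqref{e:field}, $\kappa(\qq)$ is a number field of degree $r\leq CD\lambda^3$, and $rh(\gamma_i)\leq C\lambda^{-4}$. By Theorem~\ref{t:Dob}, the $\gamma_i$ are roots of unity. They generate a group of order $w$ with $\varphi(w)=r$, so $w$ is smaller than the sides of $y$.

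Hence there are $r$ monomials of shape $y$ that are linearly independent in $\kappa(\qq)$. Their $2^r$ subset sums are distinct modulo $\mm$, because $\mm(y)\subseteq\qq$. So $\varphi(w)\leq\log_2p$. This is a contradiction, since the order of $\langle s_1,\ldots,s_d\rangle$ divides $w$.
\end{proof}

\subsection{Smooth boxes}
Call a standard shape $x$ \emph{$A$-rich} if
\[
|x|\leq D\lambda^A\qquad\text{and}\qquad\sigma(\mm,x)\geq D\lambda^{-A}.
\]
If $B(x)$ has $\nu$ distinct entries, then $\sigma(\mm,x)\leq2\lambda^2\nu$. So for an $A$-rich shape,
\begin{equation}\label{e:nu}
\nu\geq\tfrac12D\lambda^{-A-2}.
\end{equation}
We first treat rich shapes whose sides are all long.

\begin{Prop}\label{p:long}
For every $A\geq1$ there is $A'=A'(A,d)$ with the following property. If $x$ is $A$-rich and all its sides are at least $\lambda^{A'}$, then either $B(\lceil\lambda^{A'}\rceil x)$ is smooth or $s_1,\ldots,s_d$ generate a group of order at most $D\lambda^6$.
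\end{Prop}
\begin{proof}
By Proposition~\ref{p:isolate}, there is $A_1=A_1(A,d)$ such that
\begin{equation}\label{e:big}
G(\qq,x)\geq D\lambda^{-A_1}\quad\text{for every prime }\qq.
\end{equation}
We shall choose $A_2$ large in terms of $A$ and $d$, and then $A'$ large in terms of $A_2$. Put $K=\lceil\lambda^{A_2}\rceil$, and let $y$ be the standard shape with sides $Kx_i$. Then $G(0,y)\leq D\lambda^{A_3}$, where $A_3=A+dA_2+3$.

Assume that $B(\lceil\lambda^{A'}\rceil x)$ is not smooth, so that none of its sub-boxes is. By Proposition~\ref{p:HN}, the lattice $M=M_{B(y)}$ has a basis of polynomials of $\ell^1$-norm at most $D^C$. Let $\qq$ be a prime minimal over $M$. Then $G(\qq,y)\leq CD\lambda^{A_3}$ by Proposition~\ref{p:bezout}. Since the sides are long, \eqref{e:trans} shows that either $\qq=\mm$ or $p\notin\qq$.

\emph{We first rule out $\qq=\mm$.} In that case we choose $f_1,\ldots,f_{d+1}\in M$ of shape $y$ forming a regular sequence in the regular local ring $\OO_\mm$. Suppose that $f_1,\ldots,f_j$ have been chosen. For a prime $\rr$ minimal over them, let $\ell_\rr$ be the length of $\OO_\rr/(f_1,\ldots,f_j)$. Along a regular sequence these lengths are computed by successive intersection~\cite[Lemma~A.2.7]{Ful}, so~\eqref{e:bezout} gives
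\begin{equation}\label{e:length}
\sum_\rr\ell_\rr\,G(\rr,y)\leq CD\lambda^{A_3}.
\end{equation}
By~\eqref{e:big}, there are fewer than $\lfloor D\rfloor$ such primes. If $j\leq d$, none of them contains $M$. Take a combination of the basis of $M$ with independent uniform coefficients in $\{1,\ldots,\lfloor D\rfloor\}$. It has shape $y$, and it lies in a given $\rr$ with probability at most $1/\lfloor D\rfloor$. So some such combination avoids every $\rr$, and we take it as $f_{j+1}$.

For $j=d+1$, \eqref{e:length} says that $\ell=\ell_\mm\leq C\lambda^{A_3}$. In particular $\ell$ is smaller than the sides of $y$. We have
\[
\mm^\ell\subseteq(f_1,\ldots,f_{d+1})+\mm^{\ell+1}.
\]
Let $g_1,\ldots,g_n$ be the monomials of degree $\ell$ in $p,t_1-s_1,\ldots,t_d-s_d$, so that $n\leq(\ell+1)^d$. Write $g_i\equiv\sum_jv_{ij}f_j$ modulo $\mm^{\ell+1}$, where we may take the $v_{ij}$ of total degree at most $\ell$. Expanding the difference in powers of $t_1-s_1,\ldots,t_d-s_d$ gives
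\[
g_i-\sum_jq_{ij}g_j=\sum_jv_{ij}f_j,\qquad q_{ij}\in\mm\cap\Z^{B(2y)}.
\]
Put $e=\det(\mathrm{Id}-(q_{ij}))$ and multiply by the adjugate matrix. This expresses $p^\ell e$ as an integer combination of monomial multiples of the $f_j$, all lying in $\Z^{B(2ny)}$. Hence $p^\ell e\in M_{B(2ny)}$ by Proposition~\ref{p:HN}(1). For large $A'$ the box $B(2ny)$ is not smooth, so $e\in M_{B(2ny)}\subseteq\mm$ by Proposition~\ref{p:HN}(3). But $e\equiv1$ modulo $\mm$, a contradiction.

\emph{Therefore $p\notin\qq$.} The prime $\qq$ is minimal over $\qq(y)$, so Propositions~\ref{p:shrink} and~\ref{p:HN}(3) give
\[
G(\qq,y)\leq C\lambda^5\sigma(\qq,y)\leq CD\lambda^7.
\]
The terms with $I\neq\{0\}$ therefore contribute at most $CD\lambda^7/K$ to $G(\qq,x)$. If $A_2\geq A_1+8$, then~\eqref{e:big} forces the term $I=\{0\}$ to occur and to be at least $\frac12D\lambda^{-A_1}$. So $\kappa(\qq)$ is a number field, and by~\eqref{e:field} its degree $r$ satisfies
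\[
\tfrac12D\lambda^{-A_1-2}\leq r\leq CD\lambda^5,\qquad\sum_{i\geq1}x_ih(\gamma_i)\leq\varepsilon:=C\lambda^{A_1+9}/K.
\]
By~\eqref{e:nu}, the group generated by the $\gamma_i$ has at least $\frac12D\lambda^{-A-2}$ elements of height at most $\varepsilon$. For large $A_2$ this exceeds the bound in Corollary~\ref{c:count}. Hence the $\gamma_i$ are roots of unity. They generate a group of order $w$ with $\varphi(w)\leq r$, and so $w\leq D\lambda^6$.
\end{proof}

The second alternative calls for a separate argument.

\begin{Prop}\label{p:torsion}
Fix $A\geq1$, and let $\Delta\leq\F_p^\times$ have order $w$ with $D\lambda^{-A}\leq w\leq D\lambda^6$. For $b\in\F_p^\times$, let $S_n$ be the list of all $gb^i$ with $g\in\Delta$ and $0\leq i<n$.
\begin{enumerate}
\item If $\Delta$ is large, then $S_1$ is smooth.
\item If $\langle\Delta,b\rangle$ is large, then $S_K$ is smooth for $K=\lceil\lambda^{3A+11}\rceil$.
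\end{enumerate}
\end{Prop}
\begin{proof}
Let $\omega\colon\Delta\to\Z_p^\times$ be the Teichm\"uller character, and put $F=\Q(\omega(\Delta))\subset\Q_p$. Put $\rho=\lfloor\log_2p/\varphi(w)\rfloor$, so that $\rho\leq\lambda^{A+1}$. View $M_n=M_{S_n}$ as a set of polynomials of degree less than $n$ over the group ring $\Z\Delta$. By Proposition~\ref{p:HN}(1), it is $\Delta$-invariant and $M_n+tM_n\subseteq M_{n+1}$. Thus $W_n=\omega(\Q M_n)$ is an $F$-subspace of $F[t]_{<n}$, and $W_n+tW_n\subseteq W_{n+1}$.

Suppose that $S_n$ is not smooth. Then $W_n$ has codimension at most $\rho$. We claim that every $f\in W_n\cap\Z_p[t]$ vanishes at $b$ modulo $p$. Indeed, let $f=\omega(u)$ with $u\in\Q M_n$, and let $e=w^{-1}\sum_g\omega(g)^{-1}g\in\Z_p\Delta$. Then $ef=eu$ is $p$-integral and lies in $\Q_pM_n$. So it lies in $\Z_pM_n$ by Proposition~\ref{p:HN}(3), and maps to $0$ in $\F_p$. Since $e$ maps to $1$, the claim follows. In particular $1\notin W_n$, so $\rho\geq1$. This proves (1).

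Now suppose that $S_K$ is not smooth. A space $W$ of polynomials of dimension $j\geq1$ satisfies $\dim(W+tW)\geq j+1$, with equality only if $W=f\cdot F[t]_{<j}$ for some $f$. (For the equality case, apply induction to $\{u\in W\mid tu\in W\}$.) So the codimension of $W_n$ is non-increasing for $\rho<n\leq K$, and is the same at $n$ and $n+1$ for some $n$ with $K/2\leq n<K$. Then $W_n$ consists of multiples of a polynomial $f\in W_n$ of degree at most $\rho$. Scale $f$ to be primitive over $\Z_p$. By the claim, it has a $p$-adically integral root $\beta$ that reduces to $b$.

Let $g$ generate $\Delta$. We use the notation of this section for the pair $(s_1,s_2)=(g,b)$. Let $\pp$ be the kernel of evaluation at $(\omega(g),\beta)$, and let $y=(\lambda^2;w,n-1)$. Since $M_n$ vanishes at this point, Proposition~\ref{p:HN}(3) gives $\sigma(\pp,y)\leq CD\lambda^2$. A prime $\qq\subseteq\pp$ minimal over $\pp(y)$ contains $t_1^w-1$. So either $\qq=\pp$, or $\qq$ is generated by the $w$-th cyclotomic polynomial in $t_1$. In both cases Proposition~\ref{p:shrink} yields
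\[
\varphi(w)(n-1)\min(1,h(\beta))\leq G(\qq,y)\leq CD\lambda^7.
\]
Hence $h(\beta)\leq C\lambda^{A+8}/K\leq C\lambda^{-1}\rho^{-2}$. By Theorem~\ref{t:Del} with $j=1$, $\beta$ is a root of unity. But $[F(\beta):\Q]\leq\rho\varphi(w)\leq\log_2p$, so $\langle\Delta,b\rangle$ is not large. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:box}]
Proposition~\ref{p:shrink} with $\pp=\qq=\mm$ gives a $6$-rich shape $z\leq y$. Deleting the $i$-th variable divides $\sigma(\mm,z)$ by at most $z_i+1$. So if an $A$-rich shape has a side below the threshold $\lambda^{A'}$ of Proposition~\ref{p:long}, then deleting that variable leaves an $(A+A'+1)$-rich shape. A shape with no variables is not rich. Hence, after fewer than $d$ deletions, Proposition~\ref{p:long} applies to the restriction of $z$ to a non-empty set $I$ of variables, with $A\leq C$.

If its first alternative holds, we are done by Proposition~\ref{p:HN}(4). Otherwise $\Delta=\langle s_i\mid i\in I\rangle$ has order at most $D\lambda^6$. Enlarge $I$ to be maximal with this property. The entries of $B(z)$ involving only the variables in $I$ form a set $T$ that contains $1$ and generates $\Delta$. By~\eqref{e:nu}, $|T|\geq D\lambda^{-C}$. Kneser's theorem shows that the product set $T^j$ is either $\Delta$ or has more than $j|T|/2$ elements. So $T^j=\Delta$ for some $j\leq\lambda^C$.

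If $I$ contains every variable, then $\Delta$ is large. If not, then $\langle\Delta,s_i\rangle$ is large for each $i\notin I$, by maximality. In both cases Proposition~\ref{p:torsion} gives a smooth sublist of $B(\lceil\lambda^C\rceil z)$. This box is therefore smooth.
\end{proof}

\section{Mixing times}\label{s:mix}

We now compare a random trajectory of multipliers with a box. No arithmetic is involved, so we work in the generality of~\cite{AS}.

\begin{Thm}\label{t:compare}
Let $V\neq0$ be a finite module over a finite commutative ring, $P$ a probability on $V$, and $Q$ the uniform law on a list of units $a_1,\ldots,a_k$ with product $a_*$. Let $S$ consist of $j$ copies of the list
\[
\bigl(a_*^{u_*}a_1^{u_1}\cdots a_k^{u_k}\bigr),\qquad0\leq u_*<x_*,\quad0\leq u_i<x_i.
\]
Suppose that $n\geq2$, $|S|\leq n$, $x_1,\ldots,x_k\leq\sqrt n$ and $H(S)\geq\log|V|-2^{-7}$. Then
\[
\tmix\leq Cn(\log n)^4\log(64\log|V|),
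\]
where $C$ depends only on $k$ and, for the coin-toss walk, on $\alpha$.
\end{Thm}
\begin{proof}
After multiplying $n$ by a constant, we may assume that $j\geq2$ and that $j,x_*,x_1,\ldots,x_k$ are powers of $2$. Write $|S|=2^J$.

Let $(Y_i)_{i\in\Z}$ be the two-sided multiplicative walk driven by $Q$, with $Y_0=1$. Define
\[
F_t=\log|V|-\E H(Y_0,\ldots,Y_{t-1}),
\]
where the expectation is over the random list. Fix $t$, and put $\Pi=(Y_{-t},\ldots,Y_{-1})$ and $\delta=F_t-F_{t+1}$. By stationarity, $\delta=\E H(Y_0\mid\Pi)$. For a list $T$ and $L\geq0$, put
\[
U(T,L)=\E H(Y_LT\mid\Pi).
\]
By~\eqref{e:sub}, $H(Y_{L+1}T\mid\Pi)\leq H(Y_0\mid\Pi)+H(Y_{L+1}T\mid Y_{-t+1},\ldots,Y_0)$. Dividing the lists in the last term by $Y_1$ and taking expectations gives
\begin{equation}\label{e:lag}
U(T,L+1)\leq U(T,L)+\delta.
\end{equation}
We also have
\begin{equation}\label{e:top}
U(S,L)\geq H(S)-\E H(\Pi)\geq F_t-2^{-7}.
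\end{equation}

We build $S$ by doubling: $S_0=(1)$, $S_{m+1}=S_m\sqcup g_mS_m$ and $S_J=S$. Each $g_m$ has one of the forms $1$, $a_*^\ell$ or $a_i^\ell$, with $\ell$ a power of $2$. We assign it the \emph{cost} $\omega_m=1$, $\ell$ or $\ell^2$ respectively, and we order the doublings by increasing cost. Then
\begin{equation}\label{e:cost}
2^{J-m}\omega_m\leq n.
\end{equation}
This is clear if $\omega_m=1$. If $\omega=\omega_m>1$, then counting the doublings of cost at least $\omega$ bounds the left side by
\[
\omega\max(1,x_*/\omega)\prod_{i=1}^k\max(1,x_i/\sqrt\omega).
\]
The logarithm of this expression is convex in $\log\omega$. The expression is at most $n$ at $\omega=1$ and at $\omega=n$, and~\eqref{e:cost} follows.

Put $L_m=48k^2J^3\omega_m$. We claim that there is $L'$ with $L_m\leq L'\leq2L_m$ such that every function $\psi\geq0$ on the units satisfies
\begin{equation}\label{e:dom}
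\E\psi(Y_{L_m}g_m)\leq e^{1/J}\,\E\psi(Y_{L'})+e^{-4J}\max\psi.
\end{equation}
Write $L=L_m$. Let $\mu_L$ be the multinomial law of the vector $\mathbf n=(n_1,\ldots,n_k)$ that counts the occurrences of the $a_i$ in $Y_L$. The case $g_m=1$ is trivial. By the inequality of the arithmetic and geometric means,
\[
\frac{\mu_L(\mathbf n)}{\mu_{L+k}(\mathbf n+(1,\ldots,1))}=\frac{k^k\prod_i(n_i+1)}{(L+1)\cdots(L+k)}\leq e^{k^2/L}.
\]
Applying this $\ell$ times proves~\eqref{e:dom} for $g_m=a_*^\ell$, with $L'=L+k\ell$. For $g_m=a_i^\ell$, take $L'=L+\ell$. With $\mathbf e_i$ the $i$-th coordinate vector,
\[
\frac{\mu_L(\mathbf n)}{\mu_{L+\ell}(\mathbf n+\ell\mathbf e_i)}\leq\left(\frac{k(n_i+\ell)}{L}\right)^\ell.
\]
This is at most $e^{1/J}$ unless $n_i>(1+\frac1{2J\ell})L/k$. By Chernoff's bound, that event has probability at most $\exp(-L/(12kJ^2\ell^2))\leq e^{-4J}$. The claim is proved.

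Since $\Pi$ is independent of $(Y_i)_{i\geq0}$, we may apply~\eqref{e:dom} to $\psi(g)=\E H(gS_m\mid\Pi)$, which is at most $F_t$. Together with~\eqref{e:sub}, this gives
\[
U(S_{m+1},L_m)\leq U(S_m,L_m)+e^{1/J}U(S_m,L')+e^{-4J}F_t.
\]
Put $L_{-1}=0$ and $U_m=U(S_m,L_{m-1})$. Then $U_0=\delta$, and by~\eqref{e:lag},
\[
U_{m+1}\leq2e^{1/J}(U_m+2L_m\delta)+e^{-4J}F_t.
\]
Iterating and using~\eqref{e:cost}, we get $U_J\leq CnJ^4\delta+F_t/2$. Comparison with~\eqref{e:top} yields
\[
F_t-2^{-6}\leq CnJ^4(F_t-F_{t+1})
\]
for every $t$. Since $F_0=\log|V|$, it follows that $F_t\leq1/32$ for some $t\leq CnJ^4\log(64\log|V|)$.

Read the steps backwards, as in Proposition~\ref{p:lower}. Given the multipliers, the state of the affine walk at time $t$ is a translate of $\sum_{i<t}Y_ib_i$. By Pinsker's inequality and convexity, its distance from uniform is at most $\sqrt{F_t/2}\leq1/8$.

For the coin-toss walk, let $\varepsilon_i$ indicate that some addition is followed by exactly $i$ multiplications. The $\varepsilon_i$ are independent with mean $\alpha$, and are independent of $(Y_i)$. A run of $\lceil8t/(1-\alpha)\rceil$ steps contains at least $t$ multiplications with probability at least $7/8$. On that event, given the coins and the multipliers, the final state is $\sum_{i<t}\varepsilon_iY_ib_i$ plus an independent variable. So its distance from uniform is at most $1/8+1/8$. This completes the proof.
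\end{proof}

It remains to combine the three steps.

\begin{Prop}\label{p:combine}
Let $s_1,\ldots,s_d$ be a sublist of $a_*,a_1,\ldots,a_k$ that generates a large subgroup of $\F_p^\times$, and let $n\leq D^4$. Suppose that $\mm$ is isolated by a standard shape whose sides are at most $n$ for $a_*$ and at most $\sqrt n$ for the other entries. Then $\tmix\leq(n+D)\lambda^C$ for both walks.
\end{Prop}
\begin{proof}
Theorem~\ref{t:box} gives a smooth box. By Proposition~\ref{p:smooth}, the list made of $\lceil\lambda^3\rceil$ copies of it satisfies the hypotheses of Theorem~\ref{t:compare}, with $(n+D)\lambda^C$ in place of $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Items (1) and (2) follow from Corollary~\ref{c:cube} and Proposition~\ref{p:combine}, applied to the sublists $a_1,\ldots,a_k$ and $a_*$ respectively.

For (3), let $m$ be maximal with $3^{(m+1)^2}\leq\sqrt p$. A non-zero polynomial in two variables, with coefficients $0,\pm1$ and degree at most $m$ in each variable, has at most $2mp$ zeros in $\F_p^2$. So for all but $2mp^{3/2}$ pairs, the subset sums of $(a^ib^j)_{0\leq i,j\leq m}$ are distinct. For these pairs the shape $x=(\lambda^2/48;m,m)$ has $\sigma(\mm,x)\geq D/4$, and $48x$ isolates $\mm$ by Proposition~\ref{p:isolate}. At most $D^4$ values of $a$ fail to generate a large group. Now apply Proposition~\ref{p:combine} with $n=(48m)^2\leq CD$.
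\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound is Proposition~\ref{p:lower}. Together with Corollary~\ref{c:main}(1), it shows that $\tau\leq D^3$. Counting the sums that define $\Sigma_\tau$ then gives $D\leq C\lambda\tau$.

Use the whole list $a_*,a_1,\ldots,a_k$. After multiplying the equality $\Sigma_\tau=\F_p$ by a monomial, we see that the shape
\[
x=\bigl(\lambda^2/3;\,2\tau,\,2\lfloor\sqrt\tau\rfloor,\ldots,2\lfloor\sqrt\tau\rfloor\bigr)
\]
has $\sigma(\mm,x)=D$. By Proposition~\ref{p:isolate}, the standard shape $3x$ isolates $\mm$. Proposition~\ref{p:combine} with $n=36\tau$ now gives $\tmix\leq\tau\lambda^C$.
\end{proof}

\end{document}
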